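\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\WL}{\mathrm{WL}_p^\varphi}

\begin{document}

\title[Compactness of weakly localized operators]{A short proof of the compactness criterion for weakly localized operators on Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F^p_\varphi$ be the Fock space of a weight with $dd^c\varphi\simeq\omega_0$. For $0<p\le 1$, Hu, Lv and Wick characterized the compact operators in the algebra generated by the weakly localized operators, and estimated the essential norm, in terms of the normalized reproducing kernels. We prove both results by cutting the reproducing formula along a single sphere. No covering and no block-diagonal approximation is needed. We also treat $1<p<\infty$ and, as an application, characterize all compact operators on $F^p_\varphi$ for $0<p\le1$.
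\end{abstract}

\maketitle

\section{Introduction}

Let $dV$ be Lebesgue measure on $\Cn$, let $B(z,r)$ be the open Euclidean ball, and let $\omega_0=dd^c|z|^2$. We fix a real function $\varphi\in C^2(\Cn)$ with
\begin{equation}\label{e:weight}
M_1\omega_0\le dd^c\varphi\le M_2\omega_0
\end{equation}
for some $M_1,M_2>0$, and we write $|f|_\varphi=|f|e^{-\varphi}$. For $0<p\le\infty$, the space $L^p_\varphi$ consists of the measurable $f$ for which $\|f\|_{p,\varphi}=\||f|_\varphi\|_{L^p(dV)}$ is finite. The Fock space $F^p_\varphi$ is its subspace of entire functions. When $p\le1$ it is complete in the metric $\|f-g\|^p_{p,\varphi}$. We put
$$
\langle f,g\rangle=\int_{\Cn}f\,\overline g\,e^{-2\varphi}\,dV
$$
whenever the integral converges absolutely. Let $K_z=K(\cdot,z)$ be the reproducing kernel of $F^2_\varphi$, let $k_z=K_z/\|K_z\|_{2,\varphi}$, and let $Pf(z)=\langle f,K_z\rangle$. For an operator $T$ on $F^p_\varphi$, we denote by $\|T\|$ its norm and by $\|T\|_e$ the infimum of $\|T-A\|$ over all compact $A$.

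\medskip

Xia and Zheng \cite{XZ13} showed that on the classical Fock space, off-diagonal decay of $\langle Tk_z,k_w\rangle$ allows compactness to be tested on reproducing kernels. Isralowitz \cite{Is15} passed to the weights \eqref{e:weight}. Isralowitz, Mitkovski and Wick \cite{IMW15} then replaced pointwise decay by an integral condition, weak localization, for $1<p<\infty$. Hu, Lv and Wick \cite[Theorems 2.13--2.15]{HLW18} extended the criterion to $0<p\le1$, where they also estimated the essential norm. Following Su\'arez \cite{Su07} and \cite{IMW15}, they cover $\Cn$ by sets of bounded overlap, approximate $T$ by an infinite sum of localized blocks, and estimate the tails of this sum. We know of no other proof for $p<1$. For $p>1$ there is a shorter route through a Riesz--Kolmogorov criterion in Banach spaces, due to Mitkovski, Stockdale, Wagner and Wick \cite{MSWW} and carried out on weighted Fock spaces by Chen \cite{Ch25}.

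\medskip

Our purpose is to obtain the theorems of Hu, Lv and Wick from one inequality. If $p\le1$ and $E^+$ is the $1$-neighborhood of a set $E$, then
$$
\|TP(\chi_Ef)\|_{p,\varphi}^p\le C\int_{E^+}|f|_\varphi^p(z)\,\|Tk_z\|^p_{p,\varphi}\,dV(z).
$$
When $E$ is a large ball, the operator on the left is compact by Montel's theorem. When $E$ is the complement of that ball, its norm is controlled by $\|Tk_z\|_{p,\varphi}$ for large $z$. This settles the hard half of the theorem.

Forms of this inequality already occur in the proofs of \cite[Lemmas 2.5 and 2.9]{HLW18}, for $E=\Cn$ and for the bounded sets of the covering. Our observation is that applying it to the exterior of a ball makes the covering and the approximation unnecessary. The principle that operators on analytic function spaces with $p\le1$ can be tested on kernels is older; see Blasco \cite{Bl92}.

Section \ref{s:two} contains the proof for $0<p\le1$. Section \ref{s:three}, which is not needed for that range, covers $1<p<\infty$. In Section \ref{s:four} we justify two standing conventions and answer \cite[Problem 5.2]{HLW18}.

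\medskip

The letter $C$ stands for positive constants depending only on $n$, $p$ and $\varphi$, unless a subscript shows otherwise. We write $X\simeq Y$ if $X\le CY$ and $Y\le CX$.

\section{The algebra $\WL$ for $0<p\le1$}\label{s:two}

Let $\mathcal D$ be the linear span of the kernels $K_z$. We keep two conventions from \cite{HLW18}: $\mathcal D$ is dense in $F^p_\varphi$ for $p<\infty$, and $z\mapsto TK_z(w)$ is conjugate holomorphic for each $w$ and each operator $T$ considered. Section \ref{s:four} proves the first, and shows that the second is automatic for bounded operators.

\begin{defin}\label{d:wl}
Let $0<p<\infty$ and $s=\min\{1,p\}$. A linear map $T:\mathcal D\to F^\infty_\varphi$ is weakly localized for $F^p_\varphi$ if the two quantities
\begin{equation}\label{e:wl}
\sup_{z}\int_{|w-z|\ge r}|\langle Tk_z,k_w\rangle|^s\,dV(w),\qquad
\sup_{w}\int_{|z-w|\ge r}|\langle Tk_z,k_w\rangle|^s\,dV(z)
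\end{equation}
are finite for $r=0$ and tend to $0$ as $r\to\infty$.
\end{defin}

We will see that these maps extend to bounded operators on $F^p_\varphi$. We let $\WL$ be the \emph{norm-closed} algebra they generate, so our statements hold whether or not limits are admitted in the generated algebra. The only results on Fock spaces that we quote are the following standard ones.

\begin{lm}[\cite{SV12}; see {\cite[Theorem 2.1]{Is15}}]\label{l:facts}
Every weight satisfying \eqref{e:weight} has the following properties.
\begin{enumerate}[{\normalfont (1)}]
\item $K(z,z)\simeq e^{2\varphi(z)}$, and $|K(z,w)|\le Ce^{\varphi(z)+\varphi(w)-\theta|z-w|}$ for some $\theta>0$.
\item If $0<p<\infty$ and $f\in F^p_\varphi$, then $|f|^p_\varphi(z)\le C\int_{B(z,1)}|f|_\varphi^p\,dV$.
\item If $1\le p\le\infty$, then $P:L^p_\varphi\to F^p_\varphi$ is bounded and is the identity on $F^p_\varphi$.
\end{enumerate}
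\end{lm}

In particular $\|k_z\|_{p,\varphi}\le C$ and $\|f\|_{\infty,\varphi}\le C\|f\|_{p,\varphi}$ for $f\in F^p_\varphi$, and the spaces $F^p_\varphi$ increase with $p$. By (1) and (3),
$$
a_T(z,w):=|Tk_z|_\varphi(w)\simeq|\langle Tk_z,k_w\rangle|\simeq|TK_z(w)|e^{-\varphi(z)-\varphi(w)}.
$$
For a Borel set $E\subset\Cn$, put $E^+=\bigcup_{z\in E}B(z,1)$ and
$$
T_Ef(w)=\int_Ef(z)\,TK_z(w)\,e^{-2\varphi(z)}\,dV(z).
$$

\begin{lm}\label{l:key}
Let $0<p\le1$, and let $T:\mathcal D\to F^p_\varphi$ be linear with $\sup_z\|Tk_z\|_{p,\varphi}<\infty$. For $f\in F^p_\varphi$, the function $T_Ef$ is entire and
\begin{align}
|T_Ef|^p_\varphi(w)&\le C\int_{E^+}|f|^p_\varphi(z)\,a_T(z,w)^p\,dV(z),\label{e:point}\\
\|T_Ef\|^p_{p,\varphi}&\le C\int_{E^+}|f|^p_\varphi(z)\,\|Tk_z\|_{p,\varphi}^p\,dV(z).\label{e:norm}
\end{align}
Moreover, $T_{\Cn}$ is the unique bounded extension of $T$ to $F^p_\varphi$.
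\end{lm}

\begin{proof}
Since $a_T$ is bounded and $f\in F^1_\varphi$, the integral defining $T_Ef(w)$ is dominated locally uniformly in $w$. Thus $T_Ef$ is entire.

Fix $w$. The function $g(z)=\overline{TK_z(w)}$ belongs to $F^\infty_\varphi$, so $fg\in F^p_{2\varphi}$. Put $h=|fg|e^{-2\varphi}$ and $J=\int_{E^+}h^p\,dV$. Lemma \ref{l:facts}(2), for the weight $2\varphi$, gives $h\le CJ^{1/p}$ on $E$. Hence
$$
|T_Ef(w)|\le\int_Eh^{1-p}\,h^p\,dV\le CJ^{(1-p)/p}J=CJ^{1/p}.
$$
This is \eqref{e:point}, because $h(z)\simeq e^{\varphi(w)}|f|_\varphi(z)\,a_T(z,w)$. Integration in $w$ gives \eqref{e:norm}, so $T_{\Cn}$ is bounded. Finally, by Lemma \ref{l:facts}(3),
$$
T_{\Cn}K_u(w)=\langle K_u,g\rangle=\overline{g(u)}=TK_u(w).
$$
Thus $T_{\Cn}=T$ on the dense subspace $\mathcal D$.
\end{proof}

Lemma \ref{l:key} applies to every weakly localized operator and to every bounded operator on $F^p_\varphi$. Of the two quantities in \eqref{e:wl} we need only the first, which is comparable to
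$$
\tau_T(r)=\sup_z\int_{|w-z|\ge r}a_T(z,w)^p\,dV(w).
$$
The next lemma passes to the algebra; products are handled as in \cite{IMW15}.

\begin{lm}\label{l:alg}
If $0<p\le1$ and $T\in\WL$, then $\tau_T(r)\to0$ as $r\to\infty$.
\end{lm}

\begin{proof}
The bounded operators with this property include the weakly localized ones. They form a closed subspace, since $\tau_{S+T}\le\tau_S+\tau_T$ and $\tau_T\le C\|T\|^p$. For products, \eqref{e:point} with $f=Sk_z$ and $E=\Cn$ reads
$$
a_{TS}(z,w)^p\le C\int_{\Cn}a_S(z,u)^p\,a_T(u,w)^p\,dV(u).
$$
If $|w-z|\ge2r$, then $|u-z|\ge r$ or $|w-u|\ge r$. Therefore
$$
\tau_{TS}(2r)\le C\bigl(\tau_S(r)\tau_T(0)+\tau_S(0)\tau_T(r)\bigr).\qedhere
$$
\end{proof}

We can now prove \cite[Theorems 2.13 and 2.15]{HLW18} together.

\begin{thm}\label{t:main}
Let $0<p\le1$ and $T\in\WL$. Then
\begin{equation}\label{e:ess}
\|T\|_e\simeq\limsup_{z\to\infty}\|Tk_z\|_{p,\varphi},
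\end{equation}
and the following conditions are equivalent:
\begin{enumerate}[{\normalfont (A)}]
\item $T$ is compact on $F^p_\varphi$;
\item $\lim\limits_{z\to\infty}\sup\limits_{w\in B(z,r)}|\langle Tk_z,k_w\rangle|=0$ for every $r>0$;
\item $\lim\limits_{z\to\infty}\sup\limits_{w\in\Cn}|\langle Tk_z,k_w\rangle|=0$;
\item $\lim\limits_{z\to\infty}\|Tk_z\|_{p,\varphi}=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $a_T(z,w)\le C\|Tk_z\|_{p,\varphi}$, we have (D)$\Rightarrow$(C)$\Rightarrow$(B). The implication (B)$\Rightarrow$(D) follows from Lemma \ref{l:alg} and
\begin{equation}\label{e:split}
\|Tk_z\|^p_{p,\varphi}\le\int_{B(z,r)}|Tk_z|_\varphi^p\,dV+\tau_T(r).
\end{equation}
A norm limit of compact operators is compact, so (A)$\Leftrightarrow$(D) will follow from \eqref{e:ess}.

For the upper bound in \eqref{e:ess}, let $B=B(0,R)$ and write $T=T_B+T_{B^c}$. By Montel's theorem, a bounded sequence in $F^p_\varphi$ has a subsequence converging uniformly on $B^+$. By \eqref{e:norm}, $T_B$ maps this subsequence to a Cauchy sequence. Thus $T_B$ is compact, and \eqref{e:norm} with $E=B^c$ gives
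$$
\|T\|_e\le\|T_{B^c}\|\le C\sup_{|z|>R-1}\|Tk_z\|_{p,\varphi}.
$$
Now let $R\to\infty$.

For the lower bound, let $A$ be compact. For each $\varepsilon>0$ the set $\{Ak_z:z\in\Cn\}$ has a finite $\varepsilon$-net in $F^p_\varphi$, and hence
\begin{equation}\label{e:tails}
\lim_{R\to\infty}\sup_z\int_{B(0,R)^c}|Ak_z|^p_\varphi\,dV=0.
\end{equation}
In particular $\int_{B(z,r)}|Ak_z|_\varphi^p\,dV\to0$ as $z\to\infty$, for each fixed $r$. Writing $T=(T-A)+A$ in the integral in \eqref{e:split}, we obtain
$$
\limsup_{z\to\infty}\|Tk_z\|^p_{p,\varphi}\le C\|T-A\|^p+\tau_T(r).
$$
Let $r\to\infty$ and take the infimum over $A$.
\end{proof}

\section{The algebra $\WL$ for $1<p<\infty$}\label{s:three}

For $p>1$ the equivalence of (A)--(D) is due to \cite{IMW15}, and it is quoted from there in \cite[Theorem 2.14]{HLW18}. We include a proof, again without coverings, so that the whole range $0<p<\infty$ is established here. It uses averaging over modulations, a standard device in the theory of band-dominated operators; see \cite{RRS04,FH25}. We also use Schur's test in its simplest form: a kernel whose absolute value has all row and column integrals at most $M$ defines an operator of norm at most $M$ on $L^p(dV)$.

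A weakly localized $T$ satisfies the hypothesis of Lemma \ref{l:key} with exponent $1$. Hence $|Tf|_\varphi(w)\le C\int|f|_\varphi(z)\,a_T(z,w)\,dV(z)$ for $f\in\mathcal D$, and $T$ extends boundedly to $F^p_\varphi$ by Schur's test.

\begin{thm}\label{t:large}
Let $1<p<\infty$ and $T\in\WL$. Then conditions {\normalfont (A)--(D)} of Theorem \ref{t:main} are equivalent.
\end{thm}

\begin{proof}
As $z\to\infty$, the functions $k_z$ stay bounded in $L^p_\varphi$ and tend to $0$ locally uniformly, so they tend to $0$ weakly. This gives (A)$\Rightarrow$(D). As before, (D)$\Rightarrow$(C)$\Rightarrow$(B). It remains to prove (B)$\Rightarrow$(A).

Identify $\Cn$ with $\mathbb R^{2n}$, and let $M_\xi$ be multiplication by $e^{i\xi\cdot z}$, an invertible isometry of $L^p_\varphi$. For any bounded $T$ on $F^p_\varphi$, consider the operators $T^\xi=M_\xi TPM_{-\xi}$ on $L^p_\varphi$. If $f\in C_c(\Cn)$, then $Pf=\int f(z)K_ze^{-2\varphi(z)}dV(z)$ is a Bochner integral in $F^p_\varphi$. Applying this to $M_{-\xi}f$, we get
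\begin{equation}\label{e:mod}
T^\xi f(w)=\int_{\Cn}e^{i\xi\cdot(w-z)}f(z)\,TK_z(w)\,e^{-2\varphi(z)}\,dV(z).
\end{equation}
Since $(ST)^\xi=S^\xi T^\xi$ and $\|T^\xi\|\le C\|T\|$, the operators $T$ for which $\xi\mapsto T^\xi$ is norm continuous form a closed algebra. This algebra contains every weakly localized $T$. Indeed, $|e^{i\xi\cdot(w-z)}-e^{i\eta\cdot(w-z)}|$ is at most $r|\xi-\eta|$ for $|w-z|<r$, and at most $2$ elsewhere. Schur's test therefore gives
$$
\|T^\xi-T^\eta\|\le C_T\,r|\xi-\eta|+C\varepsilon(r),
$$
where $\varepsilon(r)\to0$ is the sum of the two quantities in \eqref{e:wl}.

Now let $T\in\WL$ satisfy (B), and let $\gamma$ be the standard Gaussian measure on $\mathbb R^{2n}$. By the continuity just proved, $A_\delta=\int T^{\delta\xi}\,d\gamma(\xi)$ tends to $TP$ in norm as $\delta\to0^+$. By Fubini's theorem, $A_\delta f$ is given by \eqref{e:mod} with $e^{i\xi\cdot(w-z)}$ replaced by $G(w-z)$, where $G(u)=e^{-\delta^2|u|^2/2}$. H\"older's inequality for the finite measure $G(w-z)\,dV(z)$ yields
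\begin{equation}\label{e:b}
\|A_\delta f\|^p_{p,\varphi}\le C_\delta\int_{\Cn}|f|^p_\varphi\,b\,dV,\qquad
b(z)=\int_{\Cn}G(u)\,a_T(z,z+u)^p\,dV(u).
\end{equation}
Since $a_T$ is bounded, so is $b$, and \eqref{e:b} extends from $C_c(\Cn)$ to $L^p_\varphi$. By (B) and dominated convergence, $b(z)\to0$ as $z\to\infty$. Hence $A_\delta$ maps each bounded, locally uniformly convergent sequence in $F^p_\varphi$ to a Cauchy sequence. By Montel's theorem $A_\delta:F^p_\varphi\to L^p_\varphi$ is compact. So is the norm limit $TP|_{F^p_\varphi}=T$.
\end{proof}

\section{Further Remarks}\label{s:four}

We first justify the conventions of Section \ref{s:two}. Let $0<p<\infty$. By Lemma \ref{l:facts}(1),
\begin{equation}\label{e:dom}
|K_z|_\varphi(w)\le C_Re^{-\theta|w|}\qquad\text{for }|z|\le R.
\end{equation}
By Cauchy's estimates, a bound of the same form holds for the difference quotients of $K_z$ in each variable $\overline z_j$. By dominated convergence, $z\mapsto K_z$ is continuous into $F^p_\varphi$ and these quotients converge in $F^p_\varphi$. If $T$ is bounded, then $f\mapsto Tf(w)$ is a continuous functional, so $z\mapsto TK_z(w)$ is conjugate holomorphic.

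For density, let $f\in F^p_\varphi$ and $B=B(0,R)$. Then $f-P(\chi_Bf)=P(\chi_{B^c}f)$ tends to $0$ in $F^p_\varphi$ as $R\to\infty$. For $p>1$ this is because $P$ is bounded. For $p\le1$ it is \eqref{e:norm} for the identity operator, and the proof of \eqref{e:norm} did not use density. The Riemann sums of $P(\chi_Bf)=\int_Bf(z)K_ze^{-2\varphi(z)}dV(z)$ lie in $\mathcal D$ and converge pointwise. By \eqref{e:dom} and dominated convergence they converge in $F^p_\varphi$. Thus $\mathcal D$ is dense.

\medskip

In Section \ref{s:two}, the upper bound in \eqref{e:ess} used only the boundedness of $T$. The lower bound can fail without localization, as a rank-one example in \cite[Section 5]{HLW18} shows. Problem 5.2 of that paper asks for a description of all compact operators when $p\le1$, and Lemma \ref{l:key} supplies one. A related sufficient condition for $p>1$ appears in \cite[Section 3]{Ch25}.

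\begin{prop}\label{p:all}
If $0<p\le1$ and $T$ is bounded on $F^p_\varphi$, then
$$
\|T\|_e^p\simeq\lim_{R\to\infty}\lambda(R),\qquad\text{where }\ \lambda(R)=\sup_z\int_{B(0,R)^c}|Tk_z|^p_\varphi\,dV.
$$
In particular, $T$ is compact if and only if $\{Tk_z:z\in\Cn\}$ is relatively compact in $F^p_\varphi$.
\end{prop}

\begin{proof}
By \eqref{e:tails}, $\lim_R\lambda(R)\le C\|T-A\|^p$ for every compact $A$. Conversely, let $I$ be the identity and $B=B(0,R)$. Then $T=I_BT+I_{B^c}T$, and $I_B$ is compact by the proof of Theorem \ref{t:main}. Using \eqref{e:norm} for $I$ and then \eqref{e:point} for $T$, we find
$$
\|I_{B^c}Tf\|_{p,\varphi}^p\le C\int_{B(0,R-1)^c}|Tf|^p_\varphi\,dV\le C\lambda(R-1)\|f\|^p_{p,\varphi}.
$$
Hence $\|T\|_e^p\le C\lambda(R-1)$ for all $R>1$. For the last assertion, compactness of $T$ makes $\{Tk_z\}$ relatively compact, and this in turn gives $\lambda(R)\to0$ as in \eqref{e:tails}.
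\end{proof}

\end{document}
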